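\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LH}{L\!H}
\newcommand{\SP}{S\!P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak g}
\newcommand{\oX}{\overline X}

\title{Loop Hecke algebras from the exterior algebra\\ of the Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LH_n$ be the loop Hecke algebra of Damiani, Martin and Rowell, with parameter $t$, and let $\SP_n$ be its image in the Burau--Rittenberg representation. We give a short proof of their structure theorem for $\SP_n$. The representation space is an exterior algebra, and for $t\neq1$ we show that $\SP_n$ consists of all degree-preserving operators that commute with multiplication by one vector. Over any field this gives at once:
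\begin{enumerate}
\item the simple modules, whose dimensions and Bratteli diagram come from Pascal's triangle (in characteristic zero, $\SP_n/\mathrm{rad}\cong kS_n/(\mathbf e_{(2,2)})$);
\item the projective modules, the Cartan matrix and the quiver;
\item the independence of $\SP_n$ from $t\neq1$.
\end{enumerate}
We also give short proofs that $\LH_n$ is finite dimensional, that $\LH_n\cong\SP_n$ for all $n$ when $t^2\neq1$, and that this fails for $t=1$, $n\geq2$ and for $t=-1$, $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

The Burau representation \cite{Burau} of the braid group satisfies a quadratic relation, and so belongs to the representation theory of the Hecke algebra \cite{Jones}. It is not a tensor space representation, but its exterior algebra is. Kauffman and Saleur \cite{KS} obtained the $R$-matrix of quantum $\mathfrak{sl}(1|1)$ in this way and described it by free fermions. The associated Schur--Weyl duality is discussed by Reshetikhin, Stroppel and Webster \cite{RSW}.

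The Burau representation extends to the loop braid group $LB_n$, the group of motions of $n$ unlinked circles in space \cite{FRR,Vershinin}. Damiani, Martin and Rowell \cite{DMR} used the quadratic relations of this extension to define the loop Hecke algebra $\LH_n$. They constructed a tensor space representation of $\LH_n$, and their main theorem \cite[Theorem 5.8]{DMR} determines the structure of the image $\SP_n$. Their proof is an induction on $n$. It uses a spanning lemma for $\LH_n$, an isomorphism $\chi\,\SP_n\,\chi\cong\SP_{n-1}$ for an idempotent $\chi$ (which rests on a calculation in rank four), and the induced functors on projective modules. They also checked by computation that $\LH_n\cong\SP_n$ for $t^2\neq1$ and $n\leq7$, and conjectured this for all $n$.

The closest later work is by Janssens, Lacabanne, Schelstraete and Vaz \cite{JLSV}. They proved the conjectured dimension formula for $\LH_n$. Over $\mathbb Q(q)$, with $t=q^{-2}$, they identified $\LH_n$ with the centraliser of the negative half of $U_q(\mathfrak{gl}_{1|1})$ on tensor space, and from this they recovered the structure theorem. Their tools are a new presentation of $\LH_n$, a basis of pattern-avoiding words counted by means of Dyck paths, and the representation theory of the quantum supergroup.

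\medskip

In this article we work directly in the exterior algebra, as in \cite{KS}. The Burau matrices fix the vector $u=(1,\dots,1)^T$, so $\SP_n$ commutes with the operator $d=u\wedge-$. The difference of the two kinds of generator is a multiple of one creation operator times one annihilation operator. From such products we write down, in a single formula, a spanning set for the graded centraliser of $d$. Thus $\SP_n$ is the algebra of chain endomorphisms of an exact complex of vector spaces, and its structure can be read off.

The idea of describing $\SP_n$ as a centraliser is due to \cite{JLSV}, and $d$ plays the part of their odd lowering operator. Building operators on an exterior algebra from fermion bilinears is a classical device (see e.g.\ \cite{Howe}). Our contribution is the short route to the theorem. It needs no induction on the rank, no basis or spanning set of $\LH_n$, and no quantum group, and it treats every field and every $t\neq1$ together.

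\medskip

\noindent{\em Outline of the paper:}
In Sec.~\ref{s:def} we recall the definitions and pass to the exterior algebra. In Sec.~\ref{s:SP} we prove the structure theorem. The whole proof consists of Lemma~\ref{l:fermion}, Proposition~\ref{p:cent} and the proof of Theorem~\ref{t:main}. In Sec.~\ref{s:LH}, which is not needed for that theorem, we prove the results on $\LH_n$ announced in the abstract of \cite{DMR}, without the bound on the rank. We end with a brief discussion.

\section{Burau representation, loop Hecke algebra and fermions}\label{s:def}

Throughout, $k$ is a field, $t\in k$ and $n\geq1$. Modules are left modules.

\subsection{The algebras $\LH_n$ and $\SP_n$}

The $k$-algebra $\LH_n$ has generators $\sigma_i,\rho_i$ for $1\leq i<n$. The $\rho_i$ satisfy the Coxeter relations of the symmetric group $S_n$, generators whose indices differ by at least two commute, and
\begin{gather}
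\rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1},\label{e:rrs}\\
\rho_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\rho_{i+1},\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\label{e:braid}\\
(\sigma_i-1)(\rho_i+1)=(\rho_i-1)(\sigma_i+t)=(\sigma_i-1)(\sigma_i+t)=0.\label{e:quad}
\end{gather}
Let $V$ have basis $e_1,e_2$, and order the basis of $V\otimes V$ as $11,21,12,22$. Put
\[
M_t=\begin{pmatrix}1&0&0&0\\0&1-t&t&0\\0&1&0&0\\0&0&0&-t\end{pmatrix}.
\]
In the \emph{Burau--Rittenberg representation} on $V^{\otimes n}$, the generators $\sigma_i$ and $\rho_i$ act on the factors $i,i+1$ by $M_t$ and $M_1$ respectively. The algebra $\SP_n$ is the subalgebra of $\End(V^{\otimes n})$ generated by these operators. For $t\neq0$ this is the image of $kLB_n$, as in \cite{DMR}; we also allow $t=0$. That the operators satisfy the relations of $\LH_n$ is not used in Sec.~\ref{s:SP}, and is reproved in Proposition~\ref{p:rep}.

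\subsection{Tensor space as an exterior algebra}

Let $W$ have basis $v_1,\dots,v_n$, and let $\Lambda=\bigoplus_j\Lambda^jW$ be its exterior algebra. For $I=\{i_1<\dots<i_j\}$ write $v_I=v_{i_1}\cdots v_{i_j}$. We identify $V^{\otimes n}$ with $\Lambda$ by matching $v_I$ with the tensor that has $e_2$ in the positions $I$ and $e_1$ elsewhere.

For $w\in W$ let $x_w$ be left multiplication by $w$. For $\varphi\in W^*$ let $\partial_\varphi$ be contraction with $\varphi$, the odd derivation of $\Lambda$ extending $\varphi$. The $x_w$ anticommute and square to zero, as do the $\partial_\varphi$, and
\begin{equation}\label{e:car}
\partial_\varphi x_w+x_w\partial_\varphi=\varphi(w).
\end{equation}
We abbreviate
\[
x_a=x_{v_a},\qquad \partial_a=\partial_{v_a^*},\qquad \varphi_{ab}=v_a^*-v_b^*,\qquad y_{ab}=\partial_{\varphi_{ab}}=\partial_a-\partial_b .
\]

\begin{lemma}\label{l:fermion}
As operators on $\Lambda$,
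\[
\sigma_i=1-(tx_i-x_{i+1})\,y_{i,i+1},\qquad \rho_i=1-(x_i-x_{i+1})\,y_{i,i+1}.
\]
The $\rho_i$ generate the action of $S_n$ on $\Lambda$ induced by permuting the $v_a$.
\end{lemma}

\begin{proof}
The operator $(tx_i-x_{i+1})y_{i,i+1}$ is a derivation that kills $v_a$ for $a\neq i,i+1$. So it acts on $v_I$ only through the factor $1$, $v_i$, $v_{i+1}$ or $v_iv_{i+1}$. It sends these to $0$, $tv_i-v_{i+1}$, $v_{i+1}-tv_i$ and $(1+t)v_iv_{i+1}$. Subtracting from the identity gives the columns of $M_t$. At $t=1$ this matrix exchanges $v_i$ and $v_{i+1}$ in each monomial.
\end{proof}

\section{On the structure of $\SP_n$}\label{s:SP}

\subsection{$\SP_n$ as a centraliser}

Put
\[
u=v_1+\dots+v_n,\qquad d=x_u,\qquad U=\langle v_1,\dots,v_{n-1}\rangle,\qquad H=\{\varphi\in W^*:\varphi(u)=0\}.
\]
Let $C$ be the algebra of degree-preserving linear maps $\Lambda\to\Lambda$ that commute with $d$. Since $W=U\oplus ku$, we have $\Lambda=\Lambda U\oplus d(\Lambda U)$, and $d$ is injective on $\Lambda U$. In particular $\ker d=d\Lambda$. Any degree-preserving map $f\colon\Lambda U\to\Lambda$ extends uniquely to an element of $C$, by $f(dz)=df(z)$. So restriction to $\Lambda U$ is an isomorphism of left $C$-modules
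\begin{equation}\label{e:res}
C\;\cong\;\bigoplus_{j=0}^{n-1}\Hom_k(\Lambda^jU,\Lambda^jW).
\end{equation}

\begin{proposition}\label{p:cent}
If $t\neq1$ then $\SP_n=C$.
\end{proposition}

\begin{proof}
Each $x_a$ and each $y_{ab}$ anticommutes with $d$, so $\SP_n\subseteq C$ by Lemma~\ref{l:fermion}.

By the same lemma, $\sigma_1-\rho_1=(1-t)x_1y_{12}$. Conjugating by permutations, we see that $\SP_n$ contains every $x_ay_{ab}$. For fixed $a$ the $\varphi_{ab}$ span $H$, so $\SP_n$ contains $x_w\partial_\varphi$ for all $w\in W$ and $\varphi\in H$. It therefore contains all products
\[
x_{w_1}\cdots x_{w_j}\,\partial_{\varphi_j}\cdots\partial_{\varphi_1}\qquad(w_i\in W,\ \varphi_i\in H).
\]
Indeed, by \eqref{e:car} such a product equals $\pm(x_{w_1}\partial_{\varphi_1})\cdots(x_{w_j}\partial_{\varphi_j})$ plus a linear combination of shorter products of the same form.

For $b<n$ write $y_b=y_{bn}$, which acts on $\Lambda U$ as $\partial_b$. Given $I=\{i_1<\dots<i_j\}\subseteq\{1,\dots,n-1\}$ and $w_1,\dots,w_j\in W$, consider the element
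\[
x_{w_1}\cdots x_{w_j}\;y_{i_j}\cdots y_{i_1}\prod_{b<n,\ b\notin I}(1-x_by_b)
\]
of $\SP_n$, and apply it to a monomial $v_K\in\Lambda U$. The product over $b$ fixes $v_K$ if $K\subseteq I$ and kills it otherwise. Then $y_{i_j}\cdots y_{i_1}$ kills $v_K$ unless $K=I$. So the element sends $v_I$ to $w_1\cdots w_j$, and all other monomials of $\Lambda U$ to zero. Such maps span the right side of \eqref{e:res}.
\end{proof}

\subsection{Aside on symmetric groups}\label{ss:sym}

To match the simple modules with hook partitions we use three textbook facts, valid in characteristic zero (see \cite[\S3.2 and Lecture 4]{FH}).
\begin{itemize}
\item[(S1)] $kS_n\cong\prod_{\lambda\vdash n}\End(S^\lambda)$, where the $S^\lambda$ are the Specht modules.
\item[(S2)] $\Lambda^j(W/ku)\cong S^{(n-j,1^j)}$ for $0\leq j\leq n-1$.
\item[(S3)] For $\mu\vdash m\leq n$, the restriction of $S^\lambda$ to $S_m$ contains $S^\mu$ if and only if $\mu\subseteq\lambda$.
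\end{itemize}
Let $\mathbf e_{(2,2)}\in kS_4$ be a primitive idempotent of type $(2,2)$. Write $(\mathbf e_{(2,2)})$ for the ideal it generates in $kS_n$, taken to be zero if $n<4$. By (S1) and (S3), this ideal is the product of the blocks $\End(S^\lambda)$ with $(2,2)\subseteq\lambda$, that is, with $\lambda$ not a hook.

\subsection{Simple and projective modules}

For $0\leq j\leq n-1$ we attach to the hook $(n-j,1^j)$ the $\SP_n$-modules
\[
P_j=\Lambda^jW,\qquad L_j=\Lambda^jW/d\Lambda^{j-1}W=\Lambda^j(W/ku).
\]
The following is \cite[Theorem 5.8]{DMR}, with the modules made explicit.

\begin{theorem}\label{t:main}
Let $t\neq1$, and let $J$ be the radical of $A=\SP_n$.
\begin{enumerate}
\item[(i)] The $L_j$ form a complete set of pairwise non-isomorphic simple $A$-modules, and $\dim L_j=\binom{n-1}{j}$. We have $J^2=0$ and $A/J\cong\prod_j\End(L_j)$. In characteristic zero, the natural map $kS_n\to A$ induces an isomorphism $kS_n/(\mathbf e_{(2,2)})\cong A/J$.
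\item[(ii)] The module $P_j$ is the projective cover of $L_j$, with $JP_0=0$ and $JP_j\cong L_{j-1}$ for $j\geq1$. Thus the Cartan matrix and the dimension of $A$ are
\[
\bigl([P_i:L_j]\bigr)_{i,j}=\begin{pmatrix}1&&&\\1&1&&\\&\ddots&\ddots&\\&&1&1\end{pmatrix},
\qquad \dim A=\binom{2n-1}{n-1}=\frac12\binom{2n}{n}.
\]
\item[(iii)] In characteristic zero, let $1=\sum_{\lambda,i}\mathbf e_\lambda^i$ be a decomposition into primitive orthogonal idempotents of $kS_n$, with $\mathbf e^i_\lambda$ of type $\lambda$. Its image in $A$ is complete: the terms with $\lambda$ not a hook vanish, and the other terms remain primitive, with $A\mathbf e^i_{(n-j,1^j)}\cong P_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:cent}, $A=C$.

(i) The quotient map identifies $\Lambda^jU$ with $L_j$. So $\dim L_j=\binom{n-1}{j}$, and by \eqref{e:res} the map $A\to\prod_j\End(L_j)$ is onto. Its kernel consists of the $f\in A$ with $f(\Lambda)\subseteq d\Lambda$. Such an $f$ kills $d\Lambda$, because $fd=df$ and $d^2=0$. The kernel thus has square zero and semisimple quotient. Hence it is $J$, and the $L_j$ are the simple modules. In characteristic zero, (S2) shows that $kS_n\to A/J$ is the projection onto the hook blocks. It is onto with kernel $(\mathbf e_{(2,2)})$, by \S\ref{ss:sym}.

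(ii) By \eqref{e:res}, the regular module is the direct sum over $j$ of $\binom{n-1}{j}$ copies of $P_j$. So each $P_j$ is projective, and
\[
\dim A=\sum_j\binom{n-1}{j}\binom nj=\binom{2n-1}{n-1}.
\]
Under \eqref{e:res}, $J$ corresponds to $\bigoplus_j\Hom_k(\Lambda^jU,d\Lambda^{j-1}W)$. Hence $JP_j=d\Lambda^{j-1}W$, and $P_j$ has head $L_j$. Since $\ker d=d\Lambda$, the map $d$ induces an isomorphism $L_{j-1}\cong JP_j$ for $j\geq1$.

(iii) The idempotent $e=\mathbf e^i_\lambda$ has rank one on $S^\lambda$ and kills the other Specht modules. If $\lambda$ is not a hook, the image of $e$ is an idempotent in $J$, hence zero. If $\lambda=(n-j,1^j)$, the projective module $Ae$ has head $Ae/Je\cong L_j$. So $Ae\cong P_j$, and the image of $e$ is primitive.
\end{proof}

\begin{corollary}
Let $t\neq1$.
\begin{enumerate}
\item[(a)] The subalgebra $\SP_n$ of $\End(V^{\otimes n})$ does not depend on $t$. It is Morita equivalent to the path algebra of the quiver $1\to2\to\dots\to n$ modulo the paths of length two.
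\item[(b)] The natural map $\SP_{n-1}\to\SP_n$ is injective. The composition factors of the restriction of $L_j$ are the $\SP_{n-1}$-modules $L_j$ and $L_{j-1}$, omitting an index that is out of range. So the Bratteli diagram is Pascal's triangle.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The algebra $C$ does not involve $t$. By the Cartan matrix, $\Hom_A(P_j,P_i)$ is spanned by the identity if $i=j$, is spanned by $d$ if $i=j+1$, and is zero otherwise. Finally, $d^2=0$.

(b) The map is $f\mapsto f\otimes1_V$, which is injective for every $t$. The subspace $\Lambda U$ is the tensor space of rank $n-1$, and $\Lambda^jU\to L_j$ is an isomorphism of $\SP_{n-1}$-modules. The factors of $\Lambda^jU$ are given by the exactness of $d$ in rank $n-1$.
\end{proof}

\section{On the structure of $\LH_n$}\label{s:LH}

In this section $n\geq2$. The letters $a,b,c$ denote distinct indices unless stated otherwise, and $s_{ab}\in S_n$ is a transposition.

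\subsection{Generators with two indices: finiteness}

We first put the presentation in a symmetric form. Relations \eqref{e:N3} and \eqref{e:N4} below are McCool's relations \cite{McCool} for the elements $1-N_{ab}$.

\begin{lemma}\label{l:pres}
With $\sigma_i=\rho_i+N_{i,i+1}$, the algebra $\LH_n$ is presented by the group $S_n$ and elements $N_{ab}$, subject to
\begin{gather}
gN_{ab}g^{-1}=N_{g(a)g(b)}\quad(g\in S_n),\label{e:N1}\\
N_{ab}s_{ab}=-N_{ab},\qquad N_{ab}+N_{ba}=(1-t)(1-s_{ab}),\qquad N_{ab}^2=(1-t)N_{ab},\label{e:N2}\\
[N_{ac},N_{bc}]=0,\qquad [N_{ab},N_{a'b'}]=0\quad\text{if }\{a,b\}\cap\{a',b'\}=\emptyset,\label{e:N3}\\
[N_{ab},(1-N_{ac})(1-N_{bc})]=0.\label{e:N4}
\end{gather}
\end{lemma}

\begin{proof}
As $\sigma_1$ commutes with $\rho_3,\dots,\rho_{n-1}$, we may define $N_{ab}=g(\sigma_1-\rho_1)g^{-1}$ for any $g$ with $g(1)=a$ and $g(2)=b$. Then \eqref{e:N1} holds, and \eqref{e:rrs} gives $N_{i,i+1}=\sigma_i-\rho_i$. Conversely, \eqref{e:N1} implies \eqref{e:rrs} and the distant commutation of the $\sigma_i$ with the $\rho_j$. Given \eqref{e:N1}, each remaining relation in either presentation is conjugate to its instance with the lowest indices, so we compare those.

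The relation $[\sigma_1,\sigma_3]=0$ becomes $[N_{12},N_{34}]=0$. The three expressions in \eqref{e:quad} become, in turn and each given the vanishing of the earlier ones,
\[
N_{12}(\rho_1+1),\qquad (1-t)(1-\rho_1)-N_{12}-N_{21},\qquad N_{12}^2-(1-t)N_{12}.
\]
So \eqref{e:quad} is equivalent to \eqref{e:N2}. Now $\sigma_i=\alpha_{i,i+1}\rho_i$, where $\alpha_{ab}=1-N_{ab}$. On moving the permutations to the right and cancelling them, \eqref{e:braid} becomes $\alpha_{13}\alpha_{23}=\alpha_{23}\alpha_{13}$ and $\alpha_{12}\alpha_{13}\alpha_{23}=\alpha_{23}\alpha_{13}\alpha_{12}$.
\end{proof}

\begin{proposition}
For every $t$, we have $\dim\LH_n\leq2^{\binom n2}n!$.
\end{proposition}

\begin{proof}
By \eqref{e:N1}, $\LH_n$ is spanned by products of elements $N_{ab}$ followed by a permutation. Work modulo products with fewer factors $N_{ab}$. By \eqref{e:N2} we may replace $N_{ab}$ by $-N_{ba}$. So any two factors commute, by \eqref{e:N3}, and a product with a repeated factor vanishes, by \eqref{e:N2}. It therefore suffices to take products of distinct $N_{ab}$ with $a<b$, in a fixed order.
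\end{proof}

\subsection{Local representations and the cases $t^2=1$}

\begin{proposition}\label{p:rep}
Let $\kappa\in k$ satisfy $\kappa(t^2-1)=0$, and put $\xi_a=(1-t)x_a-\kappa\partial_a$. The permutation action of $S_n$ on $\Lambda$ and the assignment $N_{ab}\mapsto\xi_ay_{ab}$ define a representation $F_\kappa$ of $\LH_n$. The Burau--Rittenberg representation is $F_0$.
\end{proposition}

\begin{proof}
The operator $\xi_a$ anticommutes with $\xi_b$ and $\partial_b$. Also $\xi_a\partial_a+\partial_a\xi_a=1-t$, and $\xi_a^2$ is the scalar $\gamma=-\kappa(1-t)$. Relations \eqref{e:N1}--\eqref{e:N3} follow at once, using $s_{ab}=1-(x_a-x_b)y_{ab}$ and its consequence $y_{ab}s_{ab}=-y_{ab}$.

For \eqref{e:N4}, put $p=y_{ac}$ and $r=y_{bc}$. We must compare $NG$ with $GN$, where $N=\xi_a(p-r)$ and $G=(1-\xi_ap)(1-\xi_br)$. From $p(1-\xi_ap)=tp$, $\ r(1-\xi_br)=tr$ and $(1-\xi_ap)\xi_a=t\xi_a+\gamma p$ we get
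\begin{align*}
NG&=t\xi_a\bigl(p-r+(\xi_a+\xi_b)pr\bigr)=tN+t\xi_a\xi_bpr+t\gamma\,pr,\\
GN&=(t\xi_a+\gamma p)(p-r+\xi_bpr)=tN+t\xi_a\xi_bpr-\gamma\,pr.
\end{align*}
The difference is $\kappa(t^2-1)pr=0$. The last claim follows from Lemma~\ref{l:fermion}.
\end{proof}

The term in $\kappa$ adds one corner entry to $M_t$. Yang--Baxter matrices of this shape occur in Hietarinta's classification \cite{Hietarinta}, and such an entry is considered at $t=-1$ in an unprinted footnote in the arXiv source of \cite{DMR}.

\begin{corollary}
If $t=1$ and $n\geq2$, or if $t=-1$ and $n\geq3$, then $\dim\LH_n>\dim\SP_n$.
\end{corollary}

\begin{proof}
We exhibit an element killed by $F_0$ but not by $F_1$. If $t=1$, then $F_\kappa(N_{12})=\kappa\,\partial_1\partial_2$. If $t=-1\neq1$, then $F_\kappa(N_{12}N_{13}-2N_{13})=-\xi_1^2y_{12}y_{13}=2\kappa\,y_{12}y_{13}$.
\end{proof}

\subsection{Faithfulness for $t^2\neq1$}

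Now assume $t^2\neq1$. The elements $E_{ab}=N_{ab}/(1-t)$ generate $\LH_n$, since \eqref{e:N2} gives
\begin{equation}\label{e:E0}
s_{ab}=1-E_{ab}-E_{ba},\qquad E_{ab}s_{ab}=-E_{ab},\qquad E_{ab}^2=E_{ab}E_{ba}=E_{ab}.
\end{equation}
The generators $D_i$ and $U_i$ of \cite{JLSV} are $E_{i,i+1}$ and $1-E_{i+1,i}$. The next lemma is a symmetric counterpart of their quadratic relations.

\begin{lemma}\label{l:E}
In $\LH_n$ we have
\[
\text{\rm(a)}\ \ E_{ab}E_{ca}=E_{ab}E_{cb},\qquad
\text{\rm(b)}\ \ E_{ab}E_{ac}=E_{ac},\qquad
\text{\rm(c)}\ \ [E_{ba},E_{ac}]=E_{ba}-E_{bc}.
\]
\end{lemma}

\begin{proof}
(a) Multiply $E_{ab}E_{cb}=E_{cb}E_{ab}$ on the right by $s_{ab}$. The left side becomes $E_{ab}s_{ab}E_{ca}=-E_{ab}E_{ca}$, and the right side changes sign.

(b) Put $m=(1-E_{ab})E_{ac}$. Clearly $E_{ab}m=0$. Also $E_{cb}m=0$, because $E_{cb}E_{ab}=E_{cb}E_{ac}$ by (a). By \eqref{e:E0} it follows that $E_{ba}m=E_{bc}m=0$. Hence $s_{ab}m=m$, and so $E_{ac}m=s_{ab}E_{bc}s_{ab}m=0$. Thus $m$ is killed by
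\[
T=E_{ac}+E_{bc}-(1-t)E_{ac}E_{bc}.
\]
By \eqref{e:N4}, $T$ commutes with $E_{ab}$. Therefore
\[
0=Tm=(1-E_{ab})TE_{ac}=m(1+tE_{bc}).
\]
As $E_{bc}$ is idempotent and $t\neq-1$, the last factor is invertible. So $m=0$.

(c) Expand $s_{ab}E_{ac}=E_{bc}s_{ab}$ by \eqref{e:E0}. Using (b), we get $E_{ba}E_{ac}=E_{ba}-E_{bc}+E_{bc}E_{ab}$. By (a) and \eqref{e:N3}, $E_{bc}E_{ab}=E_{bc}E_{ac}=E_{ac}E_{bc}=E_{ac}E_{ba}$.
\end{proof}

\begin{theorem}[cf.\ \cite{JLSV}]\label{t:faithful}
If $t^2\neq1$, then $F_0\colon\LH_n\to\SP_n$ is an isomorphism for all $n$.
\end{theorem}

\begin{proof}
Let $\g$ be the span of the $E_{ab}$. It is closed under commutators, by \eqref{e:N3}, \eqref{e:E0} and Lemma~\ref{l:E}(b),(c). The $v_a\otimes\varphi_{ab}$ form a basis of $W\otimes H$, so there is a bilinear map $X\colon W\times H\to\g$ with $X(v_a,\varphi_{ab})=E_{ab}$. Under $F_0$, the element $X(w,\varphi)$ acts on $W$ by $z\mapsto\varphi(z)w$. Hence $\g$ acts faithfully on $W$, and we may compute its bracket there:
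\begin{equation}\label{e:br}
[X(w,\varphi),X(w',\psi)]=\varphi(w')X(w,\psi)-\psi(w)X(w',\varphi).
\end{equation}

Filter $\LH_n$ by the number of factors from $\g$. The associated graded algebra $R$ is commutative and is generated by the degree one classes $\oX(w,\varphi)$. Commutator with an element of $\g$ induces a derivation of $R$. We claim that $\oX(w,\varphi)\oX(w',\psi)$ is alternating in $w,w'$ and alternating in $\varphi,\psi$.

By Lemma~\ref{l:E}(b) and $E_{ab}^2=E_{ab}$,
\begin{equation}\label{e:zero}
\oX(v_a,\varphi)\oX(v_a,\psi)=0\qquad(\varphi,\psi\in H).
\end{equation}
Apply the derivation $[X(v_c,\varphi_{ac}),-]$. By \eqref{e:br} it sends $\oX(v_a,\varphi)$ to $\oX(v_c,\varphi)-\varphi(v_c)\oX(v_a,\varphi_{ac})$. Using \eqref{e:zero} again, we find
\[
\oX(v_c,\varphi)\oX(v_a,\psi)+\oX(v_a,\varphi)\oX(v_c,\psi)=0.
\]
So the product is alternating in $w,w'$. As $R$ is commutative, it is also skew-symmetric in $\varphi,\psi$. To include characteristic two, we check that $\oX(v_a,\varphi)\oX(v_c,\varphi)$ vanishes as $\varphi$ runs through a basis of $H$. For $\varphi=\varphi_{ab}$ it is the class of $E_{ab}(E_{cb}-E_{ca})$, which is zero by Lemma~\ref{l:E}(a). For $\varphi=\varphi_{ac}$ it is the degree two class of $-E_{ac}E_{ca}=-E_{ac}$, which is zero too. This proves the claim.

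It follows that the degree $j$ part of $R$ is a quotient of $\Lambda^jW\otimes\Lambda^jH$. Hence
\[
\dim\LH_n\leq\sum_j\binom nj\binom{n-1}{j}=\dim\SP_n,
\]
and the surjection $F_0$ is an isomorphism.
\end{proof}

\section{Discussion}

The two exceptional values of $t$ each enter at one point. We need $t\neq1$ to extract $x_1y_{12}$ from $\sigma_1-\rho_1$; at $t=1$ the algebra $\SP_n$ is just the image of $kS_n$. In Theorem~\ref{t:faithful} we need $t\neq-1$ only to invert $1+tE_{bc}$.

At $t=-1$ the Cartan matrix conjectured in \cite[\S6]{DMR} is lower triangular with every entry on or below the diagonal equal to $1$. The image of $F_1$ contains operators that lower the degree by two, which suggests a source for the extra entries. We have not determined whether $F_1$ is faithful in this case.

\end{document}
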